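\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Nef}{{\rm Nef}}
\newcommand{\gon}{{\rm gon}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\OQ}{[\mathcal O_{\mathcal Q}(1)]}

\begin{document}

\title[Nef cones of Quot schemes of points]{Polyhedral and non-polyhedral nef cones of Quot schemes of points on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a very general complex curve of genus $g$, and let $\mc Q(n,d)$ be the Quot scheme of length $d$ quotients of $\mc O_C^n$. We show that its nef cone need not be polyhedral. For example, it is not polyhedral when $n=2$ and $d$ is odd with $3\leq d\leq g-3$. Suppose that $g$ is large compared to $n$, that $n\nmid d$ and that $d\geq \gon(C)$. We identify the nef cone with the part of the nef cone of $C\times C$ cut out by two linear inequalities, and we find the length at which it changes from non-polyhedral to simplicial. When $n\geq d$ and $g\geq 9$, we compute it for every $d$ in terms of the nef cone of the symmetric product.
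\end{abstract}

\maketitle

\section{Introduction}

We work over $\mb C$. For a smooth projective variety $X$, we write $N^1(X)$ for the space of numerical classes of $\mb R$-divisors, and $\Nef(X)$ for the cone of classes of non-negative degree on all curves. Even for varieties built from a single very general curve $C$ of genus $g$, this cone is hard to describe. For the symmetric product $C^{(d)}$ it is known when $d\geq \gon(C)$, and Pacienza \cite{Pa} found it when $g=2d$. Kouvidakis \cite{Ko} found $\Nef(C^{(2)})$ when $g$ is a square. By \cite{CK}, the recent proof of Nagata's conjecture \cite{OAI} extends his answer to all $g\geq 9$. Rabindranath \cite{Ra}, building on Vojta \cite{Vo}, showed that $\Nef(C\times C)$ is not polyhedral near the class of a fibre. Fulger and Murayama \cite{FM} found another class on its boundary.

Let $\mc Q=\mc Q(n,d)$ be the Quot scheme of length $d$ quotients of $\mc O_C^n$. It is a smooth projective variety of dimension $nd$, and $\mc Q(1,d)=C^{(d)}$. Str\o mme \cite{Str} computed its nef cone in genus $0$. Gangopadhyay and Sebastian \cite{GS} took up the problem in positive genus, where $N^1(\mc Q)$ has dimension three. They solved it for $g=1$, for $d=2$ in terms of $\Nef(C^{(2)})$, and for $d=3\leq n$ in genus at most $4$. In each of these cases the cone is simplicial. For $n\geq d\geq \gon(C)$ they gave a simplicial upper bound and left open whether it is attained. See \cite{BGS} for a survey, and \cite{GS2,GI} for cones of divisors on Quot schemes of large degree with fixed determinant.

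In this article we treat arbitrary $n$, and find that the shape of the cone depends on the residue of $d$ modulo $n$. From now on $C$ is very general of genus $g\geq 2$, and $n,d\geq 2$. Write
$$d=nq+s\,,\qquad 0\leq s<n\,.$$
If $q,s\geq 1$, there is a morphism
$$\psi:C\times C\to \mc Q\,,\qquad (c,c')\mapsto \big[\mc O_C^n\to \mc O_{qc+c'}^{\oplus s}\oplus \mc O_{qc}^{\oplus (n-s)}\big]\,,$$
and $\psi^*:N^1(\mc Q)\to N^1(C\times C)$ is an isomorphism. Our first result is that this one surface controls the nef cone. The classes $x,\theta,L_0,\OQ$ and the rational curves $l,l'\subset\mc Q$ are recalled in Sections \ref{sec-prelim} and \ref{sec-upper}.

\begin{theorem*}[Theorem \ref{thm-reduction}, Corollary \ref{cor-whole}]
Let $q,s\geq 1$ and $g\geq 2^{20}n^8$. If $k\geq d+g-1$, then the class $\OQ+kx-\mu\theta$ is nef if and only if its pullback under $\psi$ is nef. If $d\geq \gon(C)$, then
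$$\Nef(\mc Q)=\{\xi\in N^1(\mc Q)\mid \xi\cdot l\geq 0,\ \ \xi\cdot l'\geq 0,\ \ \psi^*\xi\in \Nef(C\times C)\}\,.$$
\end{theorem*}

We use this to decide when the cone is polyhedral. Put
$$\gamma(n,d):=\frac{(n-1)\,d^2}{(n-s)(d-s)}\,,\qquad
\bar\mu:=\frac1g+\frac{g-1}{ng}\Big(1+\frac{s(n-s)}{d^2}\Big)\,.$$

\begin{theorem*}[Theorems \ref{thm-nonpoly} and \ref{thm-simplicial}]
Let $q,s\geq 1$ and $g\geq 2^{20}n^8$.
\begin{enumerate}[(1)]
\item If $\gamma(n,d)\leq g-1$, then $\Nef(\mc Q)$ is not polyhedral.
\item If $\gamma(n,d)\geq g$ and $d\geq \gon(C)$, then
$$\Nef(\mc Q)=\Rp\big(\OQ+(d+g-1)x-\bar\mu\theta\big)+\Rp\theta+\Rp L_0\,.$$
\end{enumerate}
For $n=2$, part (1) holds without the lower bound on $g$. If $s=0$ and $d\geq\gon(C)$, the formula in (2) holds in every genus.
\end{theorem*}

The change thus takes place near $d=\frac{n-s}{n-1}\,g$. For given $n,s,g$, at most one $d$ satisfies $g-1<\gamma(n,d)<g$. In rank two, part (1) applies to all odd $d$ with $3\leq d\leq g-3$. The first example is the sixfold $\mc Q(2,3)$ on a curve of genus $6$.

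When $n\geq d$, we need no assumption relating $d$ to the gonality. Let $t_d$ be the largest number such that $\theta-t_dx$ is nef on $C^{(d)}$.

\begin{theorem*}[Theorem \ref{thm-large-rank}]
Let $n\geq d$, and assume that $g\geq 9$ or $d\geq\gon(C)$. Then
$$\Nef(\mc Q)=\Rp\Big(\OQ+\frac{d+g-1-t_d}{dg-t_d}L_0\Big)+\Rp(\theta-t_dx)+\Rp L_0\,.$$
\end{theorem*}

For $d\geq \gon(C)$ we have $t_d=0$, so the upper bound of \cite{GS} is attained.

The proofs start from the nefness criterion of \cite{GS}. We turn it into an inequality for a quadratic form on divisors, and show that a curve violating it must have nearly all of its $d$ points piled up on a few moving points. The fibre classes of $C\times C$ lie outside the region $k\geq d+g-1$ of the first theorem, so \cite{Ra} does not give non-polyhedrality. We use instead a strictly nef class of square zero, obtained in Section \ref{sec-strict} by degenerating $C$ to a cuspidal rational curve.

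Two things are not achieved here. The non-polyhedral part of the boundary is identified with an arc of the boundary of $\Nef(C\times C)$, but we do not prove the expected equation of that arc (Remark \ref{rem-conic}). Also, when $n<d<\gon(C)$ we describe only the part $k\geq d+g-1$ of the cone.

\section{Divisors on $C\times C$, $C^{(d)}$ and $\mc Q$}\label{sec-prelim}

Throughout we put $h:=g-1$.

Let $f,f'$ be the classes of the fibres of the first and second projections of $C\times C$. Let $\Delta$ be the diagonal and put $\Pi:=f+f'-\Delta$. As $C$ is very general, $f,f',\Pi$ form a basis of $N^1(C\times C)$. We have $\Pi\cdot f=\Pi\cdot f'=0$ and $\Pi^2=-2g$. By \cite[Theorem 2]{Ko},
\begin{equation}\label{eq-kouv}
\sigma(f+f')-\Delta\ \text{ is nef, where }\ \sigma:=1+g/\lfloor\sqrt g\rfloor\leq 1+2\sqrt g\,.
\end{equation}

On $C^{(d)}$, let $x$ be the class of the locus of divisors containing a fixed point. Let $\theta$ be the pullback of the principal polarization of the Jacobian. Half of the big diagonal has class $\Delta_d/2=(d+h)x-\theta$. The class $L_0:=dgx-\theta$ is nef and has degree zero on the small diagonal. We have
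$$\Nef(C^{(d)})=\Rp L_0+\Rp(\theta-t_dx)\,,\qquad 0\leq t_d\leq g\,,$$
and $t_d=0$ if $d\geq \gon(C)$. For these facts see \cite[\S2]{Pa} and \cite[\S 2]{GS}.

We use the same symbols for the pullbacks of these classes under the Hilbert--Chow map $\mc Q\to C^{(d)}$. Let $\mc O_{\mc Q}(1)$ be the determinant of the direct image on $\mc Q$ of the universal quotient. Then $\OQ,x,\theta$ form a basis of $N^1(\mc Q)$ \cite[\S 3]{GS}.

For $\mathbf d=(d_1,\ldots,d_n)\in \mb Z_{\geq0}^n$ with sum $d$, there is a morphism
$$\eta_{\mathbf d}:\prod_i C^{(d_i)}\to \mc Q\,,\qquad (D_i)_i\mapsto \Big[\mc O_C^n\to\bigoplus_i\mc O_{D_i}\Big]\,,$$
and $\eta_{\mathbf d}^*\OQ=-\sum_i\Delta_{d_i}/2$. We write $\eta$ for $\eta_{(d,0,\ldots,0)}$.

\begin{theorem}[{\cite[\S 7]{GS}}]\label{thm-GS}
Let $\beta\in N^1(C^{(d)})$. The class $\OQ+\beta$ is nef if and only if all of its pullbacks under the maps $\eta_{\mathbf d}$ are nef.
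\end{theorem}

We now put this criterion in numerical form. Let $Y$ be a smooth connected projective curve. For morphisms $P,P':Y\to C$, possibly constant or equal, define
$$y_P:=\deg P\,,\qquad \Delta_{PP'}:=\deg (P,P')^*\Delta\,,\qquad \langle P,P'\rangle:=\tfrac12(y_P+y_{P'}-\Delta_{PP'})\,.$$
Thus $\deg(P,P')^*\Pi=2\langle P,P'\rangle$ and $\langle P,P\rangle=gy_P$. By \eqref{eq-kouv},
\begin{equation}\label{eq-pair}
0\leq \Delta_{PP'}\leq\sigma(y_P+y_{P'})\qquad\text{if } P\neq P'\,.
\end{equation}
Extend the pairing bilinearly to formal sums $D=\sum k_PP$. Put $\|D\|^2:=\langle D,D\rangle$ and $y(D):=\sum k_Py_P$. For integers $k_P$, the number $\|D\|^2$ is the degree of the principal polarization under the map from $Y$ to the Jacobian defined by $D$. Hence the pairing is positive semidefinite.

If $D$ is effective of degree $e=\sum k_P$, it defines a map $Y\to C^{(e)}$ on which $x$ and $\theta$ have degrees $y(D)$ and $\|D\|^2$. Expanding the pairing gives
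\begin{equation}\label{eq-expand}
\|D\|^2=\sum_P k_P(e+hk_P)y_P-\sum_{\{P,P'\}}k_Pk_{P'}\Delta_{PP'}\ \leq\ \sum_P k_P(e+hk_P)y_P\,,
\end{equation}
where $\{P,P'\}$ runs over unordered pairs of distinct maps.

\begin{definition}
A configuration $\mathbf D=(D_1,\ldots,D_n)$ consists of effective sums $D_i$ of maps from one curve $Y$ to $C$, whose degrees $d_i$ add up to $d$. We put $D:=\sum_iD_i$. For $a,\mu\in\mb R$, define
$$\Lambda=\Lambda(a,\mu):=\OQ+(a+h)x-\mu\theta\,,\qquad b:=a-\frac dn\,,\qquad \nu:=n\mu-1\,.$$
\end{definition}

A configuration gives a map $Y\to \mc Q$ through $\eta_{\mathbf d}$. The degree of $\Lambda$ under this map is
\begin{equation}\label{eq-Lambda}
\Lambda[\mathbf D]=\sum_{i=1}^n\Big(\|D_i\|^2+(a-d_i)\,y(D_i)\Big)-\mu\|D\|^2\,.
\end{equation}
Every curve in $\prod C^{(d_i)}$ is covered by a curve in $C^d$. So Theorem \ref{thm-GS} says that $\Lambda$ is nef if and only if $\Lambda[\mathbf D]\geq 0$ for all configurations $\mathbf D$.

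The next lemma says that distinct maps are almost orthogonal in large genus. The use of adjunction in its proof is due to Vojta \cite{Vo}; see also \cite{Ra}.

\begin{lemma}\label{lem-orth}
If $P\neq P'$, then $|\langle P,P'\rangle|\leq 2g^{3/4}\sqrt{y_Py_{P'}}$.
\end{lemma}

\begin{proof}
Write $y=y_P$ and $y'=y_{P'}$, and assume $y\geq y'$. If $y'=0$, the claim follows from semidefiniteness. If $y\leq \sqrt g\,y'$, then \eqref{eq-pair} gives
$$|\langle P,P'\rangle|\leq \sqrt g\,(y+y')\leq 2\sqrt g\,y\leq 2g^{3/4}\sqrt{yy'}\,.$$
Now let $y>\sqrt g\,y'>0$. By homogeneity we may assume that $Y$ is birational to its image $V\subset C\times C$. Then $V\equiv y'f+yf'-\frac1g\langle P,P'\rangle\Pi$, so $V^2=2yy'-\frac2g\langle P,P'\rangle^2$. Adjunction and the Hurwitz formula give
$$V^2+2h(y+y')\geq 2g(Y)-2\geq 2hy\,.$$
Hence $\langle P,P'\rangle^2\leq gy'(y+h)\leq gy'(y+hy')\leq g(1+\sqrt g)yy'$.
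\end{proof}

\section{A strictly nef class on $C\times C$}\label{sec-strict}

Define
$$L_1:=f+4gf'-2\Pi\,.$$
Then $L_1^2=0$ and $L_1\cdot\Delta=1$. For maps $P,P':Y\to C$ we have
\begin{equation}\label{eq-L1}
\deg(P,P')^*L_1=\|P-2P'\|^2-hy_P\,.
\end{equation}
Fulger and Murayama \cite[Theorem 3.8]{FM} showed that $f+gf'+\Pi$ is nef by degenerating to a nodal rational curve, where the class becomes that of curves of bidegree $(1,g)$ through $2g$ points. The nefness of $L_1$ is proved below in the same spirit. We use cuspidal rational curves, as Eisenbud and Harris \cite{EH} did in Brill--Noether theory, because the cusps also give strictness.

\begin{proposition}\label{prop-strict}
Let $g\geq 3$. Then $L_1\cdot V>0$ for every curve $V\subset C\times C$.
\end{proposition}

\begin{proof}
The curves for which this fails form a countable union of closed subsets of the moduli space. It is therefore enough to prove it for the geometric generic fibre of one family.

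Let $C_0$ be a rational curve with $g$ ordinary cusps. Identify its points with those of its normalization $\varpi:\mb P^1\to C_0$. Let $u$ be a coordinate on $\mb P^1$ for which the cusps are $p_1,\ldots,p_g\in\mb C$. Choose a smoothing $\mc C$ of $C_0$ over $\mb C[[t]]$ with regular total space, and a section through $\infty$. Conjugate curves have the same degree against $L_1$. So it suffices to treat a prime divisor $V$ on the square of the generic fibre over $\mb C((t))$. The claim is clear for fibres, so we assume that $V$ dominates both factors.

\emph{Step 1: the compactified Jacobian.} Let $\bar J$ be the moduli scheme of rank one torsion-free sheaves of degree $-1$ on the fibres of $\mc C$. It is projective over $\mb C[[t]]$ and has a universal sheaf \cite{AK}. Twist this sheaf by $g$ times the section, and let $\Theta$ be the inverse of its determinant of cohomology. On the generic fibre, $\Theta$ is the principal polarization.

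The special fibre $\bar J_0$ has the following description; compare \cite{AK2}. For $\lambda\in(\mb P^1)^g$, let $F_\lambda\subset\varpi_*\mc O(-\infty)$ be the subsheaf given by the conditions $\varphi'(p_j)=\lambda_j\varphi(p_j)$. For $\lambda_j=\infty$ the condition is $\varphi(p_j)=0$. At a cusp, a rank one torsion-free module is isomorphic to the local ring or to its normalization. In both cases it has colength one in a unique invertible module over the normalization. Hence $\lambda\mapsto F_\lambda$ is a bijective morphism $(\mb P^1)^g\to\bar J_0$. The quotient of $\varpi_*\mc O(-\infty)$ by $F_\lambda$ is the sum of the $g$ tautological quotient lines. So $\Theta$ pulls back to $\mc O(1,\ldots,1)$.

Embed $V$ in the generic fibre of $\mc C\times\mc C\times{\rm Hilb}^2(\mc C)\times\bar J$ by
$$(c,c')\mapsto\big(c,\,c',\,2c',\,\mc O(c-2c')\big)\,.$$
Here all products and Hilbert schemes are relative. Let $\sum k_vY_v$ be the specialization of this cycle. The normalization of $Y_v$ carries maps $z,w,\lambda_1,\ldots,\lambda_g$ to $\mb P^1$, where $z$ and $w$ come from the first two factors. By \eqref{eq-L1},
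$$L_1\cdot V=\sum_vk_v\epsilon_v\,,\qquad \epsilon_v:=\sum_{j=1}^g\deg\lambda_j-h\deg z\,.$$

Consider a point of $Y_v$ at which $z$ and $w$ are not both cusps. If $z$ is not a cusp, the corresponding sheaf is $I_Z(z)$, where $Z$ has length two and is supported at $w$. If $w$ is not a cusp, it is $I_z^\vee(-2w)$, since duality commutes with base change on a family of Gorenstein curves. In either case the sheaf is contained in $\varpi_*\mc O(z-2w)$, with colength one at each cusp. Multiplication by $(u-z)/(u-w)^2$ identifies $\mc O(z-2w)$ with $\mc O(-\infty)$; a factor is omitted if its point is $\infty$. It follows that
\begin{equation}\label{eq-lambda}
\lambda_j=\frac2{w-p_j}-\frac1{z-p_j}=\frac{2z-w-p_j}{(z-p_j)(w-p_j)}\qquad\text{whenever } p_j\notin\{z,w\}\,.
\end{equation}

\emph{Step 2: $\epsilon_v\geq0$ for all $v$.} This is clear if $z$ and $w$ are both constant. If only $z$ is constant, \eqref{eq-lambda} gives $\epsilon_v\geq h\deg w>0$. If only $w$ is constant, it gives $\epsilon_v\geq0$, and equality forces $w$ to be a cusp.

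Suppose that neither is constant. On $\mb P^1\times\mb P^1$, the function \eqref{eq-lambda} defines a pencil of bidegree $(1,1)$. Its base scheme $Z_j$ is the length two subscheme at $(p_j,p_j)$ of the line $2z-w-p_j=0$. Let $r_j$ be the degree of the pullback of $Z_j$ to the normalization of $Y_v$. Then $\deg\lambda_j=\deg z+\deg w-r_j$, so
$$\epsilon_v=\deg z+g\deg w-\sum_jr_j\,.$$
Put $T(w)=\prod_j(w-p_j)$ and
$$G_1=2(z-w)T'(w)+T(w)\,,\qquad G_2=wG_1-(2g-1)(z-w)T(w)\,.$$
The terms in $w^{g+1}$ cancel in $G_2$, so both polynomials have bidegree $(1,g)$. Their resultant with respect to $z$ is $\pm(2g-1)T^2$, which has the full degree $2g$. Also $G_1(z,p_j)=2T'(p_j)(z-p_j)$. So their only common zeros on $\mb P^1\times\mb P^1$ are the points $(p_j,p_j)$, and their base scheme has length $2g$. Both polynomials vanish on each $Z_j$. Hence the base scheme is $\bigcup Z_j$, and $\epsilon_v$ is the degree of $G_2/G_1$ on $Y_v$. Thus $\epsilon_v\geq0$, with equality only if the image of $Y_v$ lies in a member of the pencil $\langle G_1,G_2\rangle$.

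\emph{Step 3: strictness.} Suppose that $L_1\cdot V=0$, and let $\mc V$ be the closure of $V$ in $\mc C\times\mc C$. By Step 2, each component of its special fibre is either a line $w=p_j$, or the graph $z=\phi(w)$ of a non-constant rational function lying in a member of the pencil. As $V$ dominates the second factor, at least one such graph occurs.

We claim that $\phi^{-1}(p_j)$ consists of cusps. Suppose instead that $\phi(w_0)=p_j$, where $w_0$ is not a cusp. Then $(p_j,w_0)$ is not a base point, so no other component passes through it. At this point $\mc C\times\mc C$ is smooth over $\mc C$, hence regular, so $\mc V$ has a local equation. The pullback of this equation to $\mb P^1\times\mb P^1$ is $E\cdot(z-\phi(w))^k$, where $E$ is a unit and $k\geq1$. It comes from a function on $C_0\times C_0$, so its derivative in $z$ vanishes along $z=p_j$. But its logarithmic derivative along this line is
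$$\frac{\partial_zE}{E}(p_j,w)+\frac k{p_j-\phi(w)}\,,$$
which has a pole at $w_0$. This proves the claim.

By the claim and the Hurwitz formula, $g\geq (g-2)\deg\phi+2$. Hence $\deg\phi=1$, and on the graph of $\phi$ we must have $\sum r_j=g+1$. Now $r_j\leq 2$, and $r_j=0$ unless $\phi(p_j)=p_j$. Moreover $r_j=2$ only if $\phi'(p_j)=1/2$. If $\phi$ is the identity, then $\sum r_j=g$. Otherwise $\phi$ has one fixed point, or two with reciprocal multipliers, and so $\sum r_j\leq3$. Both cases contradict $\sum r_j=g+1\geq 4$.
\end{proof}

\begin{corollary}\label{cor-CxC}
Let $g\geq3$.
\begin{enumerate}[(i)]
\item There is no neighbourhood of $L_1$ in which $\Nef(C\times C)$ agrees with a polyhedral cone.
\item The class $\alpha f+(2g-\alpha)f'-\Pi$ is nef for $\frac{2g-1}{4g-3}\leq\alpha\leq g$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $L_1^2=0$, the Hodge index theorem shows that $L_1$ spans an extremal ray of the nef cone. If the cone were polyhedral near $L_1$, it would have two distinct supporting planes along this ray. There would then be a pseudoeffective class $\xi$, not proportional to $L_1$, with $\xi\cdot L_1=0$. Both parts of the Zariski decomposition of $\xi$ are orthogonal to $L_1$. The nef part is proportional to $L_1$ by the Hodge index theorem, and the negative part vanishes by Proposition \ref{prop-strict}. This contradiction proves (i).

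The class $L_1+\frac1{2h}\Delta$ has degree zero on $\Delta$, so it is nef. It is a positive multiple of the class in (ii) with $\alpha=\frac{2g-1}{4g-3}$. For $\alpha=g$ the class has degree $\|P-P'\|^2\geq0$ under any pair of maps. Now (ii) follows by convexity.
\end{proof}

\section{Upper bounds on the nef cone}\label{sec-upper}

We will use three curves in $\mc Q$.
\begin{enumerate}[(1)]
\item A line $l$ in a general fibre of the Hilbert--Chow map. It satisfies $\OQ\cdot l=1$ and $x\cdot l=\theta\cdot l=0$.
\item When $d\geq\gon(C)$, the image $l'$ under $\eta$ of a pencil of divisors of degree $d$. It satisfies $x\cdot l'=1$, $\theta\cdot l'=0$ and $\Lambda\cdot l'=a-d$.
\item The balanced diagonal $\tilde\delta$. It is given by the configuration $D_i=d_i\cdot{\rm id}_C$, where $d_i=q+1$ for $i\leq s$ and $d_i=q$ for $i>s$. It lies over the small diagonal, so $L_0\cdot\tilde\delta=0$.
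\end{enumerate}
For the balanced diagonal, \eqref{eq-Lambda} gives
\begin{equation}\label{eq-diag}
\Lambda\cdot\tilde\delta=\frac{hs(n-s)}n+d\Big(b-\frac{\nu dg}n\Big)\,.
\end{equation}

\begin{lemma}\label{lem-upper}
Let $\kappa=\OQ+\beta$ with $\beta\in N^1(C^{(d)})$. Suppose that $\kappa\cdot\tilde\delta=0$ and that $\eta^*\kappa$ is a multiple of $\theta-t_dx$. Then
$$\Nef(\mc Q)\subset\Rp\kappa+\Rp(\theta-t_dx)+\Rp L_0\,.$$
If $\kappa$ is nef, equality holds.
\end{lemma}

\begin{proof}
Write a nef class as $c_0\kappa+c_1(\theta-t_dx)+c_2L_0$. Intersecting with $l$ gives $c_0\geq0$. Intersecting with $\tilde\delta$ gives $c_1d(dg-t_d)\geq0$. Pulling back by $\eta$ gives $c_2\geq0$. The last assertion holds because $\theta-t_dx$ and $L_0$ are nef.
\end{proof}

A second upper bound is $(\psi^*)^{-1}\Nef(C\times C)$. We compute it as follows.

\begin{lemma}\label{lem-psi}
Let $q,s\geq1$. Then $\psi^*\Lambda=Af+A'f'-\nu qs\,\Pi$, where
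\begin{align*}
A&=nq(b-\nu qg)\,,\\
A'&=s(a-q+h-\mu sg)=\frac sn\big((n-s)h+nb-\nu sg\big)\,.
\end{align*}
The map $\psi^*:N^1(\mc Q)\to N^1(C\times C)$ is an isomorphism.
\end{lemma}

\begin{proof}
Apply \eqref{eq-Lambda} with $D_i=qP+P'$ for $i\leq s$ and $D_i=qP$ for $i>s$. The result is $Ay_P+A'y_{P'}-2\nu qs\langle P,P'\rangle$, which proves the formula. Taking $b=\nu=0$ shows that $f'$ is in the image of $\psi^*$. Varying $b$ and then $\nu$ shows that $f$ and $\Pi$ are in the image too.
\end{proof}

\section{Lower bounds on the nef cone}

For $m\in\mb R^n$ put
$$|m|:=\sum_im_i\,,\qquad m^\perp:=m-\frac{|m|}n(1,\ldots,1)\,,\qquad N(m):=m^\perp\cdot m^\perp\,.$$
Given a configuration and a map $P$ occurring in it, let $m_P\in\mb Z_{\geq 0}^n$ be the vector of multiplicities of $P$ in $D_1,\ldots,D_n$. Thus $\sum_Pm_P=\mathbf d$. Let $M_i$ be the largest multiplicity of a map in $D_i$, with $M_i=0$ if $d_i=0$.

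The quantity $S$ in the next lemma measures how far a configuration is from being balanced, with each $D_i$ supported on one map.

\begin{lemma}\label{lem-concentration}
Let $a\geq d$, and suppose that $\Lambda[\mathbf D]<0$. Put
$$S:=N(\mathbf d)+\sum_i(a-d_i)(d_i-M_i)\geq0\,.$$
Then $\nu>0$ and
$$b<\nu\Big(\frac{dg}n-\frac{hS}{nb}\Big)\,.$$
\end{lemma}

\begin{proof}
Note that $b\geq d/2>0$. Put $w_i:=(d_i+hM_i)/(a+hM_i)$. By \eqref{eq-expand} we have $\|D_i\|^2\leq(d_i+hM_i)\,y(D_i)$. Together with the Cauchy--Schwarz inequality, this gives
$$\sum_i\Big(\|D_i\|^2+(a-d_i)y(D_i)\Big)\geq\sum_{d_i>0}\frac{\|D_i\|^2}{w_i}\geq\frac{\|D\|^2}{\sum_iw_i}\,.$$
So $\Lambda[\mathbf D]<0$ forces $\mu\sum w_i>1$.

The numbers $(a-d_i)/(nb)$ are non-negative and add up to $1$. Let $\bar M$ be the average of the $M_i$ with these weights. By Jensen's inequality,
$$\sum_iw_i=n-\sum_i\frac{a-d_i}{a+hM_i}\leq n-\frac{nb}{a+h\bar M}=n\,\frac{d/n+h\bar M}{b+d/n+h\bar M}\,.$$
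Hence $\nu(d/n+h\bar M)>b$, and in particular $\nu>0$. Finally, $\sum(a-d_i)d_i=bd-N(\mathbf d)$, so $\bar M=d/n-S/(nb)$.
\end{proof}

\begin{theorem}\label{thm-reduction}
Let $q,s\geq1$ and $g\geq2^{20}n^8$, and let $a\geq d$. Then $\Lambda(a,\mu)$ is nef if and only if $\psi^*\Lambda(a,\mu)$ is nef.
\end{theorem}

\begin{proof}
One direction is clear. Assume that $\psi^*\Lambda$ is nef, and that $\Lambda[\mathbf D]<0$ for some configuration. By Lemma \ref{lem-concentration} we have $\nu>0$, that is, $\mu>1/n$. Intersecting $\psi^*\Lambda$ with $f'$ and with $\Delta$ gives
\begin{equation}\label{eq-necessary}
\nu qg\leq b\,,\qquad \Lambda\cdot\tilde\delta\geq0\,.
\end{equation}
Define
$$F(k):=k\Big(b-\frac\nu n(d+hk)\Big)\,,\qquad N_j:=j\Big(1-\frac jn\Big)\,,\qquad G(j):=hN_j+F(nq+j)\,.$$
For $0\leq j<n$, the number $N_j$ is the least value of $N(m)$ on integer vectors with $|m|=nq+j$. By \eqref{eq-diag} we have $G(s)=\Lambda\cdot\tilde\delta\geq0$.

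\emph{Step 1: no map has $|m_P|=d$.} Otherwise $P$ is the only map, and
$$\Lambda[\mathbf D]=\big(hN(\mathbf d)+F(d)\big)y_P\geq G(s)\,y_P\geq0\,.$$

\emph{Step 2: no map has $m_P=(q,\ldots,q)$.} Otherwise write $D_i=qP+X_i$. Then $X:=\sum X_i$ is effective of degree $s$. Put $e_i:=\deg X_i$. By \eqref{eq-Lambda},
$$\Lambda[\mathbf D]=Ay_P-2\nu q\langle P,X\rangle+\Lambda'\,,$$
where
$$\Lambda':=\sum_i\Big(\|X_i\|^2+(a-q-e_i)y(X_i)\Big)-\mu\|X\|^2\,.$$
Since $\psi^*\Lambda$ is nef, we have $Ay_P-2\nu qs\langle P,R\rangle+A'y_R\geq0$ for every map $R:Y\to C$. Average this over the $s$ maps of $X$, counted with multiplicity. We obtain
$$\Lambda[\mathbf D]\geq\Lambda'-\frac{A'}s\,y(X)\,.$$
Now use the equality in \eqref{eq-expand} for each $X_i$, and the inequality for $X$. With $R,R'$ running over the distinct maps of $X$, this gives
\begin{align*}
\Lambda'-\frac{A'}sy(X)\geq{}&\sum_R\Big(h\big(m_R\cdot m_R-|m_R|\big)+\mu h|m_R|\big(s-|m_R|\big)\Big)y_R\\
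&-\sum_{\{R,R'\}}(m_R\cdot m_{R'})\Delta_{RR'}\,.
\end{align*}
We have $m_R\cdot m_R\geq|m_R|$ and $m_R\cdot m_{R'}\leq|m_R||m_{R'}|$. By \eqref{eq-pair}, the right side is therefore at least
$$(\mu h-\sigma)\sum_R|m_R|(s-|m_R|)y_R\,.$$
This is non-negative, because $\mu h>h/n\geq1+2\sqrt g$. So $\Lambda[\mathbf D]\geq 0$, a contradiction.

\emph{Step 3: at most $8n$ distinct maps occur.} By Lemma \ref{lem-concentration} and \eqref{eq-necessary}, we have $qg<dg/n-hS/(nb)$. Hence
\begin{equation}\label{eq-S}
N(\mathbf d)\leq S<\frac gh\,sb\leq nb\,.
\end{equation}
If $b<4n$, then $d\leq2b<8n$. If $b\geq4n$, then $|d_i-d/n|\leq\sqrt{nb}\leq b/2$, so $a-d_i\geq b/2$ for all $i$. Then \eqref{eq-S} gives $\sum(d_i-M_i)<2n$, and fewer than $3n$ distinct maps occur.

\emph{Step 4: reduction to one map at a time.} Rewrite \eqref{eq-Lambda} as
$$\Lambda[\mathbf D]=\sum_{P,P'}(m_P^\perp\cdot m_{P'}^\perp)\langle P,P'\rangle+\sum_P\big(b|m_P|-m_P^\perp\cdot\mathbf d^\perp\big)y_P-\frac\nu n\|D\|^2\,,$$
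where the first sum is over all ordered pairs. By Step 3 and Lemma \ref{lem-orth}, the terms of this sum with $P\neq P'$ contribute at most
$$16n\,g^{3/4}\sum_PN(m_P)y_P\leq\frac g{2n}\sum_PN(m_P)y_P$$
in absolute value. Applying \eqref{eq-expand} to $D$, we get $\Lambda[\mathbf D]\geq\sum_Pc(m_P)y_P$, where
$$c(m):=\Big(g-\frac g{2n}\Big)N(m)-m^\perp\cdot\mathbf d^\perp+F(|m|)\,.$$
It remains to show that $c(m)\geq0$ for each $m=m_P$. Write $N=N(m)$.

\emph{Step 5: the case $|m|=k<nq$.} By \eqref{eq-necessary},
$$F(k)\geq kb\,\frac{h(nq-k)-s}{nqg}\geq\frac b2\cdot\frac{k(nq-k)}{nq}\geq\frac b4\,.$$
By \eqref{eq-S}, we have $m^\perp\cdot\mathbf d^\perp\leq\sqrt{nbN}\leq nN+b/4$. Hence $c(m)\geq(g/2-n)N\geq0$.

\emph{Step 6: the case $|m|=nq+j$ with $j\geq 0$.} By Steps 1 and 2, we have $j<s$ and the entries of $m$ are not all equal. So $N\geq1/2$. The vector $\mathbf d-m$ has non-negative entries with sum less than $n$. Hence
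$$m^\perp\cdot\mathbf d^\perp\leq N+n\sqrt N\leq(1+2n)N\,.$$

We claim that $G(0)\geq-s$. We may assume that $G(0)=F(nq)<0$. Then
$$\frac{F(d)}d=\frac{F(nq)}{nq}-\frac{\nu hs}n<-\frac{\nu hs}n\,.$$
So $0\leq G(s)<hs(1-\nu d/n)$, and therefore $\nu q<1$. Since $G(0)=A-\nu qs$ and $A\geq0$, the claim follows.

The function $G$ is a quadratic polynomial with leading coefficient $-\mu h<-h/n$. Interpolating between $0$ and $s$ gives
$$G(j)\geq-s+\frac hn\,j(s-j)\geq\frac hnN_j-n\,.$$
As $N\geq N_j$ and $N\geq 1/2$, we get
$$hN+F(|m|)=h(N-N_j)+G(j)\geq\frac hnN-n\geq\Big(\frac hn-2n\Big)N\,.$$
Therefore $c(m)\geq\big(\frac hn-\frac g{2n}-4n\big)N\geq0$. This contradicts $\Lambda[\mathbf D]<0$.
\end{proof}

\begin{corollary}\label{cor-whole}
Let $q,s\geq1$, $g\geq2^{20}n^8$ and $d\geq\gon(C)$. A class $\xi\in N^1(\mc Q)$ is nef if and only if $\xi\cdot l\geq0$, $\xi\cdot l'\geq0$ and $\psi^*\xi$ is nef.
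\end{corollary}

\begin{proof}
The conditions are necessary. Assume that they hold. If $\xi\cdot l>0$, then $\xi$ is a positive multiple of some $\Lambda(a,\mu)$ with $a\geq d$, and Theorem \ref{thm-reduction} applies. If $\xi\cdot l=0$, then $\xi=c_1\theta+c_2L_0$. The curves $\tilde\delta=\psi_*\Delta$ and $l'$ show that $c_1,c_2\geq0$.
\end{proof}

In rank two, the part of Theorem \ref{thm-reduction} needed for non-polyhedrality holds in every genus.

\begin{proposition}\label{prop-rank-two}
Let $n=2$ and $d=2q+1$. Let $a\geq d$ and $0<\nu\leq1/q$. Then $\Lambda$ is nef if and only if $\psi^*\Lambda$ is nef.
\end{proposition}

\begin{proof}
Assume that $\psi^*\Lambda$ is nef, so that $\nu qg\leq b$. Write a configuration as $D_i=Z+X_i$, where $X_1$ and $X_2$ have no map in common. Put $X:=X_1+X_2$ and $k:=\deg Z\leq q$. Then
$$\Lambda[\mathbf D]=\frac12\|X_1-X_2\|^2+\sum_i(a-d_i)y(X_i)+2b\,y(Z)-\frac\nu2\|2Z+X\|^2\,.$$

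If $k=q$, we may assume that $X_1=P'$ and $X_2=0$. Then $2Z+X$ is the average of $2qP+P'$ over the $q$ maps $P$ of $Z$. By convexity of $\|\cdot\|^2$, the number $\Lambda[\mathbf D]$ is at least the average of the non-negative numbers $\deg(P,P')^*\psi^*\Lambda$.

If $k<q$, then $\|2Z+X\|^2\leq4qg\,y(Z)+q\|X\|^2$. This is trivial for $k=0$. For $k>0$ it follows from $\|2Z+X\|^2\leq\frac{4q}k\|Z\|^2+\frac q{q-k}\|X\|^2$ and $\|Z\|^2\leq kg\,y(Z)$. Using $\nu qg\leq b$ and $\nu q\leq1$, we get
$$\Lambda[\mathbf D]\geq\sum_i(a-d_i)y(X_i)-2\langle X_1,X_2\rangle\,.$$
By \eqref{eq-pair}, we have $2\langle X_1,X_2\rangle\leq d_2\,y(X_1)+d_1\,y(X_2)$. Since $a\geq d_1+d_2$, it follows that $\Lambda[\mathbf D]\geq0$.
\end{proof}

\section{Polyhedral and non-polyhedral cases}

Recall that $\gamma(n,d)$ and $\bar\mu$ were defined in the introduction.

\begin{theorem}\label{thm-nonpoly}
Let $q,s\geq1$ and $\gamma(n,d)\leq g-1$. Assume that $n=2$ or $g\geq2^{20}n^8$. Then neither $\Nef(\mc Q)$ nor the closed cone of curves of $\mc Q$ is polyhedral. In particular, this holds for $\mc Q(2,d)$ whenever $d$ is odd and $3\leq d\leq g-3$.
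\end{theorem}

\begin{proof}
Since $\gamma(n,d)>d$, we have $g\geq3$. Consider the class $\Lambda_1$ with parameters
$$\nu=\frac{(n-s)h}{dg-s/2}\,,\qquad nb=\nu\Big(nqg+\frac s2\Big)\,.$$
By Lemma \ref{lem-psi}, it has $A=\nu qs/2$ and $A'=2g\nu qs$. Thus $\psi^*\Lambda_1=\frac12\nu qs\,L_1$. The assumption $\gamma(n,d)\leq h$ gives
$$nb>\frac{(n-s)(d-s)h}d\geq(n-1)d\,,$$
which says that $a>d$. If $n=2$, we also have $0<\nu<1/q$.

These inequalities are open conditions. So by Theorem \ref{thm-reduction} or Proposition \ref{prop-rank-two}, the isomorphism $\psi^*$ identifies $\Nef(\mc Q)$ with $\Nef(C\times C)$ in a neighbourhood of $\Lambda_1$. By Corollary \ref{cor-CxC}(i), the cone $\Nef(\mc Q)$ is not polyhedral, and hence neither is its dual. Finally, for odd $d$ we have $\gamma(2,d)=d+1+\frac1{d-1}$.
\end{proof}

\begin{theorem}\label{thm-simplicial}
Let $d\geq\gon(C)$. Assume either that $s=0$, or that $q,s\geq1$, $g\geq2^{20}n^8$ and $\gamma(n,d)\geq g$. Then
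$$\Nef(\mc Q)=\Rp\big(\OQ+(d+g-1)x-\bar\mu\theta\big)+\Rp\theta+\Rp L_0\,.$$
\end{theorem}

\begin{proof}
The first generator is $\kappa=\Lambda(d,\bar\mu)$. Its parameters are
$$nb=(n-1)d\,,\qquad \nu g=n-1+\frac{hs(n-s)}{d^2}\,.$$
By \eqref{eq-diag} we have $\kappa\cdot\tilde\delta=0$, and $\eta^*\kappa=(1-\bar\mu)\theta$. By Lemma \ref{lem-upper}, it suffices to show that $\kappa$ is nef. If $s=0$, then $b=\nu dg/n$, and this follows from Lemma \ref{lem-concentration}.

Let $s\geq1$. Lemma \ref{lem-psi} and the equality $\psi^*\kappa\cdot\Delta=0$ give
$$\psi^*\kappa=\nu qs\big(\alpha f+(2g-\alpha)f'-\Pi\big)\,,\qquad \alpha=g-\frac{h(n-s)}{\nu d}\,.$$
From $\gamma(n,d)\geq g$ and $d>2s$ we get
$$\nu dg\geq\frac{n-s}d\big(g(d-s)+hs\big)\geq(n-s)\Big(g-\frac12\Big)\,.$$
Hence $g>\alpha\geq\frac g{2g-1}\geq\frac{2g-1}{4g-3}$. By Corollary \ref{cor-CxC}(ii), the class $\psi^*\kappa$ is nef. By Theorem \ref{thm-reduction}, so is $\kappa$.
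\end{proof}

\begin{remark}\label{rem-conic}
The condition $(\psi^*\Lambda)^2\geq0$, which is necessary for nefness, reads
$$(b-\nu qg)\big((n-s)h+nb-\nu sg\big)\geq gqs\,\nu^2\,.$$
Suppose that the diagonal is the only curve of negative self-intersection on $C\times C$; see \cite[Remark 1.5.10]{Laz} and \cite{FM} for this circle of questions. Then the cone in Corollary \ref{cor-whole} is cut out by this quadric cone and the three curves $l,l',\tilde\delta$. We neither prove nor use this hypothesis.
\end{remark}

\section{The case $n\geq d$}

For $e\geq2$ define
$$\mu_e:=\frac{e+h-t_e}{eg-t_e}\in(0,1)\,.$$
This number is chosen so that, on $C^{(e)}$,
\begin{equation}\label{eq-mu}
\mu_eL_0-\Delta_e/2=(1-\mu_e)(\theta-t_ex)\,.
\end{equation}

\begin{lemma}\label{lem-monotone}
Assume that $g\geq9$ or $d\geq\gon(C)$. Then $e\mu_e\leq d\mu_d$ for $2\leq e\leq d$.
\end{lemma}

\begin{proof}
We always have $e\mu_e\leq(e+h)/g$, with equality if $t_e=0$. This settles the case $d\geq\gon(C)$. For $g\geq9$, we show that $e\mu_e\leq(e+1)\mu_{e+1}$ for all $e\geq2$. Put
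$$u:=\frac{e+h-t_e}{e-1}\,,\qquad v:=\frac{e+1+h-t_{e+1}}e\,,\qquad \epsilon:=ev-(e-1)u=1+t_e-t_{e+1}\,.$$
Then $\mu_e=u/(h+u)$ and $\mu_{e+1}=v/(h+v)$. Restriction to $C^{(e)}\subset C^{(e+1)}$ shows that $\epsilon\geq1$.

Summing \eqref{eq-kouv} over all pairs of factors of $C^e$ shows that $\sigma(e-1)x-\Delta_e/2$ is nef. Hence $u\leq\sigma$. Put $r=\lfloor\sqrt g\rfloor\geq3$. On the range $r^2\leq g\leq r^2+2r$, the quantity $g/r-\sqrt{g-1}$ increases with $g$, and it is at most $4/3$ at the right end. So
\begin{equation}\label{eq-u}
u\leq\sqrt h+7/3\,.
\end{equation}

Let $D$ be an effective sum of $e$ maps $Y\to C$, and consider the induced map $Y\times C\to C^{(e+1)}$. The classes $\Pi_P:=(P\times{\rm id})^*\Pi$ are orthogonal to the fibres and satisfy $\Pi_P\cdot\Pi_{P'}=-2\langle P,P'\rangle$. So the pullback of the nef class $\theta-t_{e+1}x$ has self-intersection
$$2\big(\|D\|^2-t_{e+1}y(D)\big)(g-t_{e+1})-2\|D\|^2\geq0\,.$$
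Let $\|D\|^2/y(D)$ tend to its infimum $t_e$. We obtain $(t_e-t_{e+1})(g-t_{e+1})\geq t_e$, which is the same as $\epsilon(h-t_{e+1})\geq h$. Since $h-t_{e+1}<ev$, it follows that $e\epsilon>h/v$.

Suppose now that $e\mu_e>(e+1)\mu_{e+1}$. This means that $eu-(e+1)v>uv/h$. In particular $u>(1+\frac1e)v$. Multiplying by $e-1$ gives $v-e\epsilon>(e-1)uv/h$, and hence
$$v-\frac hv>\frac{(e-1)uv}h\,.$$
So $v>\sqrt h$, and then $2(v-\sqrt h)\geq v-h/v>(e^2-1)/e$. Therefore
$$u>\Big(1+\frac1e\Big)\Big(\sqrt h+\frac{e^2-1}{2e}\Big)\geq\sqrt h+\frac{\sqrt h}e+\frac e2\geq\sqrt h+\sqrt2\,h^{1/4}\,.$$
As $h\geq8$, this contradicts \eqref{eq-u}.
\end{proof}

\begin{theorem}\label{thm-large-rank}
Let $n\geq d$, and assume that $g\geq9$ or $d\geq\gon(C)$. Then
$$\Nef(\mc Q)=\Rp\big(\OQ+\mu_dL_0\big)+\Rp(\theta-t_dx)+\Rp L_0\,.$$
\end{theorem}

\begin{proof}
Put $\kappa:=\OQ+\mu_dL_0$. Since $n\geq d$, the balanced diagonal has all $d_i\leq1$, and so $\kappa\cdot\tilde\delta=0$. By \eqref{eq-mu} and Lemma \ref{lem-upper}, it suffices to show that $\kappa$ is nef.

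For an effective sum $X$ of degree $e$, put $L_0[X]:=eg\,y(X)-\|X\|^2\geq0$. Let $\mathbf D$ be a configuration, and discard the indices with $d_i=0$. By the Cauchy--Schwarz inequality, $\|D\|^2\leq\sum_i\frac d{d_i}\|D_i\|^2$. Hence $L_0[D]\geq\sum_i\frac d{d_i}L_0[D_i]$, and
$$\kappa[\mathbf D]\geq\sum_i\Big(\|D_i\|^2-(d_i+h)y(D_i)+\frac{d\mu_d}{d_i}L_0[D_i]\Big)\,.$$
A term with $d_i=1$ is zero. For $d_i\geq2$, Lemma \ref{lem-monotone} gives $d\mu_d/d_i\geq\mu_{d_i}$. By \eqref{eq-mu}, the term is then at least $(1-\mu_{d_i})\big(\|D_i\|^2-t_{d_i}y(D_i)\big)\geq0$.
\end{proof}

Pacienza \cite{Pa} proved that $t_d=2$ when $g=2d$. This gives an explicit answer below the gonality.

\begin{corollary}
Let $g=2d\geq10$ and $n\geq d$. Then
$$\Nef(\mc Q)=\Rp\Big(\OQ+\frac3{g+2}L_0\Big)+\Rp(\theta-2x)+\Rp L_0\,.$$
\end{corollary}

\begin{thebibliography}{BGS}

\bibitem[AK]{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

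\bibitem[AK2]{AK2} A. Altman and S. Kleiman, \emph{The presentation functor and the compactified Jacobian}, The Grothendieck Festschrift, Vol. I, Birkh\"auser, 1990, 15--32.

\bibitem[BGS]{BGS} I. Biswas, C. Gangopadhyay and R. Sebastian, \emph{Some recent results on the punctual Quot schemes}, arXiv:2501.04716.

\bibitem[CK]{CK} C. Ciliberto and A. Kouvidakis, \emph{On the symmetric product of a curve with general moduli}, Geom. Dedicata 78 (1999), 327--343.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983), 371--418.

\bibitem[FM]{FM} M. Fulger and T. Murayama, \emph{New constructions of nef classes on self-products of curves}, arXiv:2101.09827.

\bibitem[GI]{GI} C. Gangopadhyay and A. Ito, \emph{Birational geometry of Quot schemes on smooth projective curves via stable pairs}, arXiv:2604.21303.

\bibitem[GS]{GS} C. Gangopadhyay and R. Sebastian, \emph{Nef cones of some Quot schemes on a smooth projective curve}, arXiv:2006.16666.

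\bibitem[GS2]{GS2} C. Gangopadhyay and R. Sebastian, \emph{Nef and effective cones of some Quot schemes}, arXiv:2405.04067.

\bibitem[Ko]{Ko} A. Kouvidakis, \emph{Divisors on symmetric products of curves}, Trans. Amer. Math. Soc. 337 (1993), 117--128.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[OAI]{OAI} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, 2026, github.com/openai/math.

\bibitem[Pa]{Pa} G. Pacienza, \emph{On the nef cone of symmetric products of a generic curve}, Amer. J. Math. 125 (2003), 1117--1135.

\bibitem[Ra]{Ra} A. Rabindranath, \emph{Some surfaces with non-polyhedral nef cones}, arXiv:1502.06061.

\bibitem[Str]{Str} S. A. Str\o mme, \emph{On parametrized rational curves in Grassmann varieties}, Space curves, Lecture Notes in Math. 1266, Springer, 1987, 251--272.

\bibitem[Vo]{Vo} P. Vojta, \emph{Mordell's conjecture over function fields}, Invent. Math. 98 (1989), 115--138.

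\end{thebibliography}

\end{document}
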